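\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pro}[1]{\mathbf{P}\left[#1\right]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Distributed Graph Clustering with Constant Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How simple can the nodes of a network be if the network is to discover its own clusters? Spectral protocols work on sparse graphs, but they store numbers whose precision grows with the size of the network. Finite-state rules such as label propagation have worst-case guarantees only on graphs of polynomially large degree.

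We give a protocol whose memory and message length depend on neither the number of nodes $n$ nor the number of clusters $k$. It needs only a constant gap between the inner spectral connectivity and the outer conductance of the clusters. Nodes are anonymous and know neither $n$ nor $k$. They repeatedly average points in the plane with their neighbours and double the resulting angle. Averaging keeps each cluster synchronised, while doubling drives different clusters apart. For expanding clusters of at least logarithmic size, constant-length messages and $O(\log n)$ rounds suffice to identify $99\%$ of the clusters, and this number of rounds is optimal. The analysis rests on a quantiser under which the finite-state protocol has exactly the law of a continuous system with additive noise.

\medskip
\noindent\textbf{Keywords:} graph clustering, distributed computing, finite-state dynamics
\end{abstract}

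\section{Introduction}

Many networks consist of groups of nodes that are well connected internally and only loosely connected to each other. Finding these groups is a basic task in data analysis. When the nodes are themselves the computing devices, one would like them to do it by repeating a simple local rule. This aim lies behind label propagation in practice, and behind the averaging protocols of Becchetti et al.~\cite{BCNPT} and of Sun and Zanetti~\cite{SZ} in theory.

Averaging protocols are easy to state, but the signal they detect is polynomially small in $n$, so their nodes keep numbers with at least logarithmically many bits. Their costs, and the gap they require, also grow with the number of clusters. Majority rules keep a single bit, but their known worst-case clustering guarantees do not apply to sparse graphs. We show that a fixed amount of memory is enough on sparse graphs, for any number of clusters.

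\subsection{Structure of Clusters}

Let $G=(V,E,w)$ be an undirected weighted graph on $n$ nodes, with degrees $d_v>0$ and maximum degree $d_{\max}$. A set $S$ has volume $\vol(S)\triangleq\sum_{v\in S}d_v$ and conductance $\phi(S)\triangleq w(S,V\setminus S)/\vol(S)$. Put
\[
\rho(k)\triangleq\min_{\text{partitions }A_1,\dots,A_k}\ \max_i\phi(A_i),
\]
and fix a partition $S_1,\dots,S_k$ that attains the minimum. Its parts are the \emph{clusters}. Write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues of the normalised Laplacian. Following Peng, Sun and Zanetti~\cite{PSZ}, we measure how pronounced the clusters are by the gap
\[
\Upsilon_G(k)\triangleq\lambda_{k+1}/\rho(k).
\]

\subsection{Our Results}

Our protocol has two parameters, an accuracy $\eps\in(0,1)$ and a phase length $\tau$. It runs in synchronous rounds, grouped into phases of $\tau$ rounds, and all nodes start in the same state. Every message has $O(\log(2\tau/\eps))$ bits, and so does the memory that a node carries from one round to the next. At the start of phase $t$, node $v$ computes a point $z_t(v)$ of the unit disc and emits one bit $\sigma_t(v)$.

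Throughout, $C$ is a sufficiently large absolute constant, logarithms are binary, and we assume
\begin{equation}\label{eq:assume}
\frac{C\log(2/\eps)}{\lambda_{k+1}}\le\tau\le\frac{\eps^2}{C\rho(k)},
\qquad
N\triangleq\min_i\frac{\vol(S_i)}{d_{\max}}\ge\frac{C\tau\log n}{\eps^4}.
\end{equation}
An integer $\tau$ in the first range exists once $\Upsilon_G(k)\ge 2C^2\eps^{-2}\log(2/\eps)$. We observe any window of $T$ phases $t_0,\dots,t_0+T-1$ with
\begin{equation}\label{eq:window}
T\ge C\eps^{-1}\log n,\qquad t_0\ge0,\qquad t_0+T\le n^{10}.
\end{equation}

The first result says that every cluster agrees on a random real number and reads off its binary digits, and that the $k$ digit strings together have almost full entropy. Let $\e(s)\triangleq\exp(2\pi\sqrt{-1}\,s)$.

\begin{theorem}\label{thm:coins}
Assume \eqref{eq:assume} and \eqref{eq:window}. There are an event $\mathcal E$ of probability at least $1-n^{-2}$ and random variables $\psi_1,\dots,\psi_k\in[0,1)$ with the following properties.
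\begin{enumerate}
\item On $\mathcal E$, for every $i$ and every $0\le s<T$,
\[
\sum_{v\in S_i}d_v\,\bigl|z_{t_0+s}(v)-\e(2^s\psi_i)\bigr|^2\le\eps^2\vol(S_i).
\]
\item Let $B_i$ consist of the first $T$ binary digits of $\psi_i$. Conditioned on $\mathcal E$, the tuple $(B_1,\dots,B_k)$ takes any given value with probability at most $2^{-(1-\eps)kT}$.
\end{enumerate}
\end{theorem}

The second result is the clustering guarantee. The \emph{signature} $\sigma(v)\in\{0,1\}^T$ is the string that $v$ emits during the window, and $\dist$ denotes Hamming distance.

\begin{theorem}\label{thm:cluster}
Assume \eqref{eq:assume} and \eqref{eq:window}. With probability at least $1-1/n$ there are a set $I$ of at least $(1-\eps)k$ indices and sets $U_i\subseteq S_i$ for $i\in I$, such that
\begin{enumerate}
\item $\vol(U_i)\ge(1-\eps^2)\vol(S_i)$ for every $i\in I$;
\item $\dist(\sigma(u),\sigma(v))\le T/10$ whenever $u,v\in U_i$;
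\item $\dist(\sigma(u),\sigma(v))>T/5$ whenever $u\in U_i$, $v\in U_j$ and $i\ne j$.
\end{enumerate}
\end{theorem}

For fixed $\eps$ and the smallest admissible $\tau$, a constant gap therefore suffices, and the protocol needs $O(\log n/\lambda_{k+1})$ rounds. Consider unweighted graphs of bounded degree with $\lambda_{k+1}=\Omega(1)$. Then every node is \emph{one fixed probabilistic finite automaton}, whatever $n$ and $k$ are. Clusters may have as few as $O(\log n)$ nodes, and the whole network exchanges $O(n\log n)$ bits. Proposition~\ref{prop:lower} shows that $\Omega(\log n)$ rounds are needed even with unlimited memory and bandwidth.

If the cluster volumes are within a constant factor of each other, the signatures determine a partition that misclassifies $O(\eps)\vol(V)$ volume in expectation (Proposition~\ref{prop:round}). Taking $\eps=1/(2k)$ identifies every cluster, with no balance condition, once $\Upsilon_G(k)$ is a large multiple of $k^2\log(2k)$ and the size condition in \eqref{eq:assume} holds.

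The result has the following limits.
\begin{itemize}
\item Under a constant gap we do not exclude that $\eps k$ clusters are lost, and we do not bound their volume when the clusters are unbalanced.
\item The protocol must be given an admissible $\tau$, and it needs a synchronous start.
\item Signatures are emitted rather than stored, and they agree within a cluster only approximately.
\item The transition probabilities are real numbers. Rounding them to inverse-polynomial accuracy changes the law of the execution negligibly.
\end{itemize}

\subsection{Related Work}

The closest work is that of Sun and Zanetti~\cite{SZ}. For clusters of volume at least $\beta\vol(V)$, their algorithm needs $\Upsilon_G(k)=\omega(k^4\log^2(1/\beta)+\log n)$. It runs for $\Theta(\log n/\lambda_{k+1})$ rounds, and each node stores and sends $\Theta(\beta^{-1}\log\beta^{-1})$ real numbers. Nodes must have estimates of $\vol(V)$, of $\beta$ and of the stopping time. We keep their number of rounds and remove $n$, $k$ and $\beta$ from the gap, the memory and the messages. Their algorithm outputs explicit labels. Our output is a community-sensitive labelling, a notion introduced by Becchetti et al.~\cite{BCMNPRT}.

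The protocols of~\cite{BCNPT,BCMNPRT} and the gossip version of Oja's method by Mallmann-Trenn, Musco and Musco~\cite{MMM} also use numbers of growing precision. Among finite-state rules, Cruciani, Natale and Scornavacca~\cite{CNS} analyse the 2-Choices dynamics on two regular clusters. They need outer conductance $O(n^{-1/2})$ and inner random-walk eigenvalues $O(n^{-1/4})$, which forces degree $\Omega(\sqrt n)$. In the centralised setting, Macgregor and Sun~\cite{MS} analyse spectral clustering of balanced clusters under a gap that does not depend on $k$.

Using chaotic synchronisation for clustering was proposed in physics by Angelini et al.~\cite{ADMPS}, and the competition between expansion and coupling underlies the stability analysis of Pecora and Carroll~\cite{PC}. These works do not give worst-case recovery guarantees. Weakly coupled expanding maps have a rigorous theory, see for example Keller and Liverani~\cite{KL}. We borrow two standard devices from hyperbolic dynamics, shadowing and invariant cones~\cite{KH}. Our quantiser is a relative of dithered quantisation~\cite{GS}. We prove everything that we need about these tools.

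\subsection{Organisation}

Section~\ref{sec:pre} fixes notation and proves a spectral estimate. Section~\ref{sec:avg} shows how to average over a finite alphabet. Section~\ref{sec:cluster} presents the clustering protocol and proves both theorems.

\section{Preliminaries}\label{sec:pre}

Set $\eta\triangleq c_0\eps$, where $c_0>0$ is a small absolute constant. Constants hidden in $O(\cdot)$ in the proofs are absolute and do not depend on $c_0$. The constant $C$ is chosen after $c_0$. By \eqref{eq:assume} and \eqref{eq:window}, and since $N\le n$, we may then assume
\begin{equation}\label{eq:eta}
\tau\rho(k)\le\frac{\eta^2}{16},\quad
\exp\Bigl(-\frac{\tau\lambda_{k+1}}2\Bigr)\le\frac\eta2,\quad
\tau\lambda_{k+1}\ge2,\quad \eta\ge\frac1n,\quad T\ge\frac{\log n}{\eta}.
\end{equation}

For $x\in\C^V$ let
\[
\|x\|^2\triangleq\sum_v d_v|x(v)|^2,\qquad
\avg_i x\triangleq\frac1{\vol(S_i)}\sum_{v\in S_i}d_vx(v),\qquad
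\|x\|_i^2\triangleq\avg_i|x|^2 .
\]
Inner products and operator norms refer to $\|\cdot\|$. Products, absolute values and scalar functions of vectors are taken coordinatewise.

Let $L$ be the identity minus the random-walk matrix of $G$. It is self-adjoint with eigenvalues $\lambda_1,\dots,\lambda_n$. Put $P\triangleq I-L/2$ and $Q\triangleq P^\tau$. Let $\Pi$ be the orthogonal projection that replaces $x$ on each $S_i$ by $\avg_ix$. Vectors in its range are called \emph{cluster-constant}.

\begin{lemma}\label{lem:spectral}
We have $\|Q-\Pi\|\le\eta$. Moreover, if $|z|\le1$ everywhere, then $\|Qz-\Pi z\|_i\le2\eta$ for every $i$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(k)$ and $\lambda=\lambda_{k+1}$. For cluster-constant $x$, only edges between clusters contribute to $\langle x,Lx\rangle=\sum_{\{u,v\}}w(u,v)|x(u)-x(v)|^2$, so $\langle x,Lx\rangle\le2\rho\|x\|^2$. Since $(I-Q)^2\preceq I-Q\preceq\tau L/2$, we obtain $\|(I-Q)\Pi\|\le\sqrt{\tau\rho}$.

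Let $F$ project onto the first $k$ eigenvectors of $L$. The same bound gives $\|(I-F)\Pi\|\le\sqrt{2\rho/\lambda}\le\sqrt{\tau\rho}$. The projections $F$ and $\Pi$ have equal rank, so $\|F(I-\Pi)\|=\|(I-F)\Pi\|$: both equal the sine of the largest principal angle between their ranges. Therefore
\[
\|Q-\Pi\|\le\|(Q-I)\Pi\|+\|QF(I-\Pi)\|+\|Q(I-F)\|\le2\sqrt{\tau\rho}+\exp(-\tau\lambda/2)\le\eta .
\]

On $S=S_i$ we have $Qz-\Pi z=(Q-\Pi)(z1_S)+Q(z1_{V\setminus S})$. The first term has $\|\cdot\|_i$-norm at most $\eta$. The second is bounded pointwise by $Q1_{V\setminus S}\in[0,1]$, and
\[
\avg_iQ1_{V\setminus S}=\frac{\langle1_S,(I-Q)1_S\rangle}{\vol(S)}\le\frac{\tau\rho}2\le\eta^2.\qedhere
\]
\end{proof}

Besides Hoeffding's inequality we use one concentration bound.

\begin{lemma}[Theorem 1.1 of \cite{DP}]\label{lem:chernoff}
If $X$ is a sum of independent random variables in $[0,1]$ and $R\ge6\,\mathbf E X$, then $\Pro{X>R}\le2^{-R}$.
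\end{lemma}

\section{Averaging over a Finite Alphabet}\label{sec:avg}

Our analysis compares two executions that differ by a polynomially small amount. Ordinary randomised rounding is unsuitable for this, because a tiny change of its input occasionally changes its output by a whole unit. We therefore use a quantiser whose error is exactly independent of its input.

\subsection{Algorithm Description}

We work on the circle $\R/8\mathbb Z$, and $|\xi|$ denotes the distance from $\xi$ to $0$. Let $r\triangleq\lceil(204\tau^2/\eta^4)^2\rceil$, $q\triangleq2r+1$, and $s_j\triangleq8j/q$ for $0\le j<q$. The Fej\'er kernel
\[
K(s)\triangleq\frac1{8(r+1)}\left(\frac{\sin((r+1)\pi s/8)}{\sin(\pi s/8)}\right)^2
\]
is a probability density on the circle and a trigonometric polynomial of degree $r$. Let $g$ be the $8$-periodic function with $g(s)=s$ on $[-2,2]$ and $g(s)=4-s$ on $[2,6]$. It is $1$-Lipschitz and bounded by $2$.

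To \emph{encode} a real number $x$, send the symbol $j$ with probability $(8/q)K(s_j-x)$. To \emph{decode} the symbol $j$, draw $\zeta$ with density $K$ and return $g(s_j+\zeta)$.

In one round of averaging, every node $u$ encodes its value independently for each neighbour, and once more for itself. It then forgets the value. Node $v$ obtains its new value by decoding the symbols addressed to it and combining the results with the weights $P(v,u)$. Real and imaginary parts are treated separately. A node thus carries only two symbols of its own between rounds, and $\log q=O(\log(2\tau/\eps))$.

\subsection{Analysis of the Algorithm}

We first identify the law of the quantisation error. We then show that $\tau$ rounds behave like the projection $\Pi$, both on vectors and on differences of vectors.

\begin{lemma}\label{lem:channel}
The encoding probabilities sum to one. For every $x$, the decoded value has the law of $g(x+\xi)$, where $\xi$ has density $K*K$. Moreover, $\mathbf E|\xi|\le\eta^4/(6\tau^2)$.
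\end{lemma}
\begin{proof}
Every trigonometric polynomial $h$ of degree less than $q$ satisfies $(8/q)\sum_jh(s_j)=\int h$, as one checks on each character. Taking $h(s)=K(s-x)$ gives the first claim. The function $s\mapsto K(s-x)K(y-s)$ has degree at most $2r<q$. Hence the density of $s_j+\zeta$ at $y$ is
\[
\frac8q\sum_jK(s_j-x)K(y-s_j)=\int K(s-x)K(y-s)\,ds=(K*K)(y-x).
\]
Finally, $K(s)\le2/(rs^2)$ for $|s|\le4$, so $\Pro{|\zeta|>r^{-1/2}}\le4r^{-1/2}$. This gives $\mathbf E|\xi|\le2\,\mathbf E|\zeta|\le34r^{-1/2}$.
\end{proof}

Every symbol is decoded exactly once. The values computed in $\tau$ rounds from an input $x^0\in[-1,1]^V$ therefore have the same joint law as
\begin{equation}\label{eq:additive}
x^s(v)=\sum_uP(v,u)\,g\bigl(x^{s-1}(u)+\xi^s_{uv}\bigr),\qquad s=1,\dots,\tau,
\end{equation}
where the $\xi^s_{uv}$ are independent copies of $\xi$ that do not depend on the input. From now on we work with \eqref{eq:additive} and call the $\xi^s_{uv}$ the \emph{channel noise}. Once the channel noise of a phase is fixed, for both real and imaginary parts, its $\tau$ rounds form a deterministic map $\mathcal A$ on complex vectors.

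Define $b^0\triangleq0$ and
\[
b^s(v)\triangleq\sum_uP(v,u)\bigl(b^{s-1}(u)+|\xi^s_{uv}|\bigr).
\]
A phase is \emph{quiet} if $\avg_ib^\tau\le\eta^4/\tau$ for every $i$, for both the real and the imaginary channel noise. Let $\mathcal E$ be the event that phases $0,\dots,t_0+T$ are all quiet. It depends on the channel noise alone.

\begin{lemma}\label{lem:quiet}
$\Pro{\mathcal E}\ge1-n^{-2}$.
\end{lemma}
\begin{proof}
By reversibility,
\[
\avg_ib^\tau=\sum_{s=1}^\tau\sum_{u,v}\frac{d_v\,(P^{\tau-s}1_{S_i})(v)}{\vol(S_i)}\,P(v,u)\,|\xi^s_{uv}|.
\]
The coefficients sum to $\tau$, so the expectation is at most $\eta^4/(6\tau)$. Each summand lies in $[0,4/N]$. By Lemma~\ref{lem:chernoff}, the sum exceeds $\eta^4/\tau$ with probability at most $2^{-N\eta^4/(4\tau)}\le n^{-15}$. A union bound over at most $2n(n^{10}+1)$ such sums completes the proof.
\end{proof}

\begin{lemma}\label{lem:average}
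In a quiet phase, all $z,z'\in\C^V$ with $|z|,|z'|\le1$ satisfy
\begin{enumerate}
\item $\|\mathcal A(z)-\Pi z\|_i\le3\eta$ for every $i$;
\item $\|\mathcal A(z)-\mathcal A(z')-\Pi(z-z')\|\le7\eta\|z-z'\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a real input $x^0\in[-1,1]^V$. Since $g$ is $1$-Lipschitz and fixes every entry of $P^sx^0$, induction gives $|x^s-P^sx^0|\le b^s$. This difference is also at most $3$, so $\|x^\tau-Qx^0\|_i^2\le3\avg_ib^\tau\le3\eta^4$. Hence $\|\mathcal A(z)-Qz\|_i\le\sqrt6\,\eta^2\le\eta$, and Lemma~\ref{lem:spectral} gives the first statement.

It suffices to prove the second statement for real inputs. Call a message $(s,u,v)$ \emph{safe} if $b^{s-1}(u)+|\xi^s_{uv}|\le1$. For a safe message the argument of $g$ in \eqref{eq:additive} lies in $[-2,2]$, whatever the input. The difference $\Delta^s$ between two runs with the same channel noise therefore satisfies
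\[
\Delta^s(v)=\sum_uP(v,u)\,\gamma^s_{uv}\,\Delta^{s-1}(u),
\]
where $|\gamma^s_{uv}|\le1$ always and $\gamma^s_{uv}=1$ for safe messages.

Consider the walk $v_\tau=v,v_{\tau-1},\dots,v_0$ with transition matrix $P$. Let $R(v,u)$ be the probability that $v_0=u$ and that some message $(s,v_{s-1},v_s)$ is unsafe. Then $0\le R\le Q$ entrywise, and expanding the recursion along walks gives
\[
|\Delta^\tau-Q\Delta^0|\le2R\,|\Delta^0|.
\]
By Lemma~\ref{lem:spectral}, it remains to show that $\|R\|\le3\eta$.

By Markov's inequality, the message used at step $s$ is unsafe with probability at most $(P^{\tau-s}b^s)(v)\le b^\tau(v)$. Thus $R1\le\tau b^\tau$ and $\avg_i(R1)\le\eta^4$. The set $W=\{v:(R1)(v)>\eta^2\}$ consequently has at most an $\eta^2$ fraction of the volume of each cluster.

Let $h\ge0$. Outside $W$, the Cauchy--Schwarz inequality gives $(Rh)^2\le\eta^2Q(h^2)$. Since $Q$ preserves degree-weighted sums, $\|1_{V\setminus W}Rh\|\le\eta\|h\|$. On $W$ we use $R\le Q$:
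\[
\|1_WRh\|\le\|1_W\Pi h\|+\|(Q-\Pi)h\|\le2\eta\|h\|.
\]
As $R$ is nonnegative, this proves $\|R\|\le3\eta$.
\end{proof}

The second statement has no additive error. It applies to differences far smaller than the spacing $8/q$ of the alphabet.

\section{Distributed Graph Clustering}\label{sec:cluster}

\subsection{Algorithm}

Define $f:\C\to\C$ by
\[
f(x)\triangleq\frac{x^2}{\max\{|x|,1/2\}^2}.
\]
For $|x|\ge1/2$ this map normalises $x$ and doubles its angle. It is $4$-Lipschitz, and $|f|\le1$.

Every node starts with $x_0(v)=1$ and counts rounds modulo $\tau$. Phase $t=0,1,\dots$ has three steps.

\smallskip
\textbf{The \textsc{Doubling} step:} Node $v$ draws a \emph{jitter} $\theta_t(v)$ uniformly from $[0,\eta]$, and sets
\[
z_t(v)=\e(\theta_t(v))\,f(x_t(v)).
\]

\textbf{The \textsc{Output} step:} Node $v$ emits $\sigma_t(v)=0$ if $\operatorname{Im}z_t(v)\ge0$, and $\sigma_t(v)=1$ otherwise.

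\smallskip
\textbf{The \textsc{Averaging} step:} The nodes run $\tau$ rounds of the algorithm of Section~\ref{sec:avg}, which yields $x_{t+1}=\mathcal A_t(z_t)$.

\smallskip
The first two steps take place inside a single round, between decoding and encoding. No real number is kept from one round to the next, and no node knows $t$.

\subsection{Analysis of the Algorithm}

We begin with the intuition. Independent jitters move the mean of a large cluster by only a polynomially small amount, so amplifying them takes logarithmically many phases. Under a constant gap, adjacent clusters influence each other over a much shorter time. A rule that merely reinforces a bias then tends to give them the same outcome. Angle doubling never settles. A weak coupling reduces its rate of expansion only slightly, and it does so in all $k$ cluster directions at once.

Accordingly, the proof has three steps. We show that each cluster follows an orbit of the doubling map, that nearby executions separate at rate $2-O(\eta)$, and that no tuple of orbits can therefore be likely.

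Until the end of the proof of Theorem~\ref{thm:coins} we fix channel noise for which $\mathcal E$ holds. Define cluster-constant vectors by
\[
y_0\triangleq1,\qquad y_{t+1}\triangleq f(\Pi z_t),
\]
and put $\kappa\triangleq20\eta$.

\begin{lemma}\label{lem:coherent}
For every choice of jitters and every $t\le t_0+T$, we have $|y_t|=1$ everywhere, $\|z_t-y_t\|_i\le\kappa$ for all $i$, and $|y_{t+1}-y_t^2|\le4\kappa$ everywhere.
\end{lemma}
\begin{proof}
The first two claims hold at $t=0$, because $|\e(\theta)-1|\le2\pi\eta$ for $\theta\in[0,\eta]$. If they hold at $t$, then $|\Pi z_t-y_t|\le\kappa\le1/4$. Hence $|y_{t+1}|=1$ and $|y_{t+1}-y_t^2|=|f(\Pi z_t)-f(y_t)|\le4\kappa$. By Lemma~\ref{lem:average},
\[
\|z_{t+1}-y_{t+1}\|_i\le2\pi\eta+4\|\mathcal A_t(z_t)-\Pi z_t\|_i\le(2\pi+12)\eta\le\kappa.\qedhere
\]
\end{proof}

We can now define $\psi_i$. Recall that $|\e(s)-1|\ge4|s|$ for $|s|\le1/2$. By Lemma~\ref{lem:coherent}, the value of $y_{t_0+s}$ on $S_i$ can be written uniquely as $\e(\varphi_s)$ with $\varphi_0\in[0,1)$ and $|\varphi_{s+1}-2\varphi_s|\le\kappa$. Let $\psi_i$ be the fractional part of $2^{-T}\varphi_T$. (Outside $\mathcal E$ we set $\psi_i=0$.) Summing a geometric series gives $|2^{s-T}\varphi_T-\varphi_s|\le\kappa$. Hence, for $0\le s\le T$,
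\begin{equation}\label{eq:shadow}
|y_{t_0+s}-\e(2^s\psi_i)|\le2\pi\kappa\ \text{ on }S_i,
\qquad
\|z_{t_0+s}-\e(2^s\psi_i)\|_i\le8\kappa .
\end{equation}

To compare two executions we need a bound on second differences of $f$.

\begin{lemma}\label{lem:second}
If $a,a',p\in\C$ and $|a|\ge3/4$, then
\[
|f(a+p)-f(a'+p)-f(a)+f(a')|=O(|p|\,|a-a'|).
\]
\end{lemma}
\begin{proof}
The left side is at most $8\min\{|p|,|a-a'|\}$. This suffices if either quantity is at least $1/10$. Otherwise the parallelogram on the four points lies in $\{|x|\ge0.55\}$, where $f(x)=(x/|x|)^2$ has bounded second derivatives.
\end{proof}

\begin{lemma}\label{lem:expand}
Consider two executions with the same channel noise and the same jitters, except that $\theta'_{t_0}=\theta_{t_0}+a$ for a cluster-constant vector $a$ with values $a_1,\dots,a_k$. If both produce the same strings $B_1,\dots,B_k$, then
\[
\max_i|a_i|\le2^{-(1-O(\eta))T}.
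\]
\end{lemma}
\begin{proof}
Primes refer to the second execution. At time $t_0$ we have $z'_{t_0}=\e(a)z_{t_0}$. For this comparison only, we replace $y'_{t_0}$ by $\e(a)y_{t_0}$, and leave $y'_t$ unchanged for $t>t_0$. For $t\ge t_0$ put
\[
\Delta_t\triangleq z_t-z'_t,\qquad D_t\triangleq y_t-y'_t,\qquad E_t\triangleq\Delta_t-D_t.
\]
Then $D_{t_0}=(1-\e(a))y_{t_0}$ and $E_{t_0}=(1-\e(a))(z_{t_0}-y_{t_0})$. Lemma~\ref{lem:coherent} gives
\begin{equation}\label{eq:start}
\|E_{t_0}\|\le\kappa\|D_{t_0}\|.
\end{equation}

Let $T'\triangleq T-\lceil\log(1/\eta)\rceil$. Equality of the strings means that $|\psi_i-\psi'_i|\le2^{-T}$ for all $i$. We therefore have
\begin{equation}\label{eq:close}
|D_t|=O(\eta)\ \text{ everywhere, for } t_0\le t\le t_0+T'.
\end{equation}
For $t>t_0$ this follows from \eqref{eq:shadow}, and for $t=t_0$ it follows from $|a|\le\eta$.

We first bound $E_{t+1}$. Write $m=\Pi z_t$, $m'=\Pi z'_t$ and $p=x_{t+1}-m$. By Lemma~\ref{lem:average}, $\|p\|_i\le3\eta$ for all $i$, and $\|x'_{t+1}-(m'+p)\|\le7\eta\|\Delta_t\|$. Now
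\begin{align*}
f(x_{t+1})-f(x'_{t+1})-D_{t+1}
={}&\bigl[f(m+p)-f(m'+p)-f(m)+f(m')\bigr]\\
&+\bigl[f(m'+p)-f(x'_{t+1})\bigr].
\end{align*}
Since $|m|\ge3/4$, Lemma~\ref{lem:second} bounds the first bracket pointwise by $O(|p|\,|m-m'|)$. The vector $m-m'=\Pi\Delta_t$ is cluster-constant, so this bracket has norm $O(\eta)\|\Delta_t\|$. The second bracket has norm at most $28\eta\|\Delta_t\|$. Finally, $\Delta_{t+1}$ equals $f(x_{t+1})-f(x'_{t+1})$ multiplied by $\e(\theta_{t+1})=1+O(\eta)$, and $\|f(x_{t+1})-f(x'_{t+1})\|\le4(1+7\eta)\|\Delta_t\|$. Altogether, for an absolute constant $C_1\ge10$,
\begin{equation}\label{eq:E}
\|E_{t+1}\|\le C_1\eta\,\|\Delta_t\|.
\end{equation}

Next we bound $D_{t+1}$ from below. Put $\bar p=m-y_t$, so that $|\bar p|\le\kappa$ everywhere. As $D_t$ is cluster-constant, $m'=y'_t+\bar p-\Pi E_t$, and hence
\[
D_{t+1}=f(y_t+\bar p)-f(y'_t+\bar p-\Pi E_t).
\]
Both $y_t$ and $y'_t$ have modulus one. Lemma~\ref{lem:second} and the Lipschitz bound give
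\[
\bigl\|D_{t+1}-\bigl(y_t^2-(y'_t)^2\bigr)\bigr\|\le O(\eta)\|D_t\|+4\|E_t\|.
\]
Pointwise, $|y_t^2-(y'_t)^2|=|D_t|\,|2y_t-D_t|\ge(2-|D_t|)|D_t|$. By \eqref{eq:close}, for $t_0\le t<t_0+T'$,
\begin{equation}\label{eq:D}
\|D_{t+1}\|\ge(2-O(\eta))\|D_t\|-4\|E_t\|.
\end{equation}

We claim that $\|E_t\|\le2C_1\eta\|D_t\|$ for $t_0\le t\le t_0+T'$. This holds at $t_0$ by \eqref{eq:start}. If it holds at $t<t_0+T'$, then $\|\Delta_t\|\le2\|D_t\|$, and \eqref{eq:D} gives
\[
\|D_{t+1}\|\ge(2-O(\eta))\|D_t\|\ge\|D_t\|.
\]
Together with \eqref{eq:E}, this proves the claim at $t+1$. The growth estimate thus holds at every step, and for each $i$,
\[
2\sqrt{\vol(V)}\ge\|D_{t_0+T'}\|\ge(2-O(\eta))^{T'}\|D_{t_0}\|\ge(2-O(\eta))^{T'}\cdot4|a_i|\sqrt{\vol(S_i)}.
\]
We have $\vol(V)/\vol(S_i)\le n$, and $\log(1/\eta)\le\log n\le\eta T$ by \eqref{eq:eta}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coins}]
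Lemma~\ref{lem:quiet} bounds the probability of $\mathcal E$, and the first statement follows from \eqref{eq:shadow}.

For the second statement, fix a value $b$. In addition to the channel noise, fix all jitters except $\theta=\theta_{t_0}$, which remains uniform on $[0,\eta]^V$. Almost surely $\theta$ has a unique minimiser $v_i$ in each $S_i$, and there are at most $n^k$ choices of $(v_1,\dots,v_k)$.

For each choice, use as coordinates the $k$ values $\theta(v_i)$ and the $n-k$ offsets $\theta(v)-\theta(v_i)\in[0,\eta]$ for $v\in S_i\setminus\{v_i\}$. This change of variables preserves volume. Two jitter vectors with the same offsets differ by a cluster-constant vector. By Lemma~\ref{lem:expand}, for fixed offsets the tuples $(\theta(v_i))_i$ that produce $b$ lie in a box of side $\omega=2^{-(1-O(\eta))T}$. The probability of $b$ is therefore at most
\[
\frac{n^k\,\eta^{n-k}\,\omega^k}{\eta^n}=\Bigl(\frac{n\omega}\eta\Bigr)^k.
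\]
We average over the fixed variables and use $n/\eta\le2^{2\eta T}$. For an absolute constant $C_2$, this gives
\begin{equation}\label{eq:entropy}
\Pro{(B_1,\dots,B_k)=b\mid\mathcal E}\le2^{-(1-C_2\eta)kT}.
\end{equation}
Taking $c_0$ small enough completes the proof.
\end{proof}

By \eqref{eq:entropy}, any event that is sufficiently unlikely for independent uniform strings is also unlikely for $B_1,\dots,B_k$. We use this to separate the clusters.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Number the digits of a string from $1$ to $T$. Call a position $s\in\{0,\dots,T-1\}$ \emph{ambiguous} if $s+11>T$, or if the ten digits $s+2,\dots,s+11$ are all equal. Call an index $i$ \emph{exceptional} if $B_i$ has more than $T/40$ ambiguous positions, or if $\dist(B_i,B_j)\le T/3$ for some $j<i$.

Suppose first that the strings are independent and uniform. A position $s\le T-11$ is ambiguous with probability $2^{-9}$, and these events are independent within each residue class modulo $10$. By Hoeffding's inequality, for any values of $B_1,\dots,B_{i-1}$, the index $i$ is exceptional with probability at most
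\[
10\exp(-\Omega(T))+k\exp(-T/18)\le 2^{-c_1T}/k.
\]
Here $c_1>0$ is an absolute constant, and we used $k\le2^{\eta T}$ and $T\ge1/\eta$. So the probability of at least $h$ exceptional indices is at most $\binom kh(2^{-c_1T}/k)^h\le2^{-c_1hT}$.

By \eqref{eq:entropy}, the same event has probability at most $2^{C_2\eta kT-c_1hT}$ for the actual strings, conditioned on $\mathcal E$. For $h=\lfloor2C_2\eta k/c_1\rfloor+1$ this is at most $2^{-c_1T/2}\le n^{-2}$. Hence, with probability at least $1-2n^{-2}\ge1-1/n$, the event $\mathcal E$ holds and at most $2C_2\eta k/c_1\le\eps k$ indices are exceptional. Let $I$ consist of the remaining indices.

Fix $i\in I$ and a position $s$ that is not ambiguous for $B_i$. The fractional part of $2^s\psi_i$ is then at distance at least $2^{-11}$ from $\{0,1/2,1\}$. So $|\operatorname{Im}\e(2^s\psi_i)|\ge2^{-10}$, and this imaginary part is positive exactly when digit $s+1$ of $B_i$ is $0$. If $\sigma_{t_0+s}(v)$ differs from that digit, then
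\[
|z_{t_0+s}(v)-\e(2^s\psi_i)|\ge2^{-10}.
\]
By \eqref{eq:shadow}, such nodes make up an $O(\eta^2)$ fraction of $\vol(S_i)$.

Let $U_i$ be the set of nodes of $S_i$ that err at no more than $T/40$ unambiguous positions. Markov's inequality gives $\vol(S_i\setminus U_i)=O(\eta^2)\vol(S_i)\le\eps^2\vol(S_i)$. Every $v\in U_i$ satisfies $\dist(\sigma(v),B_i)\le T/20$. Two signatures from the same $U_i$ are therefore within distance $T/10$. Two signatures from different sets are at distance more than $T/3-T/10>T/5$.
\end{proof}

\subsection{Rounding and Optimality}

An observer can turn the signatures into a partition without seeing any edges. Draw an infinite sequence of \emph{pivots} independently, each with probability proportional to its degree. Label each node by the first pivot whose signature is within distance $T/10$ of its own.

\begin{proposition}\label{prop:round}
Suppose the conclusion of Theorem~\ref{thm:cluster} holds, and let $U=\bigcup_{i\in I}U_i$. After renaming labels, the expected volume of misclassified nodes is at most $2\vol(V\setminus U)$. If the cluster volumes are within a factor $\alpha$ of each other, this is at most $2(\alpha\eps+\eps^2)\vol(V)$.
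\end{proposition}
\begin{proof}
Let $H_i$ be the set of nodes outside $U$ whose signature is within $T/10$ of that of some node of $U_i$. By the third statement of Theorem~\ref{thm:cluster}, the sets $H_i$ are disjoint. If the first pivot in $U_i\cup H_i$ lies in $U_i$, then it labels all of $U_i$ and no other node of $U$. This fails with probability at most $\vol(H_i)/\vol(U_i)$. The expected volume lost inside $U$ is therefore at most $\sum_i\vol(H_i)\le\vol(V\setminus U)$. For the last claim, each of the at most $\eps k$ lost clusters has volume at most $\alpha\vol(V)/k$.
\end{proof}

Finally, the number of rounds cannot be improved. The argument is a standard one based on locality.

\begin{proposition}\label{prop:lower}
There are $3$-regular graphs with $\rho(2)=0$ and $\lambda_3=\Omega(1)$ on which the following holds. Any anonymous protocol with private randomness that achieves the conclusion of Theorem~\ref{thm:cluster} for $k=2$ and $\eps=1/10$, with probability at least $0.9$, needs $\Omega(\log n)$ rounds. This is true even with unbounded memory and messages.
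\end{proposition}
\begin{proof}
Take two disjoint copies $H,H'$ of a $3$-regular expander, with identical port numbers, and write $v'$ for the copy of $v$. Choose $u,v\in H$ independently and uniformly. The signatures of $u$ and $v$ are within distance $T/10$ with probability at least $0.9\cdot0.99^2>0.88$. For $u$ and $v'$ this probability is less than $0.12$.

If the protocol runs for $R$ rounds and $u,v$ are more than $2R$ apart in $H$, their outputs are independent. The two pairs of signatures then have the same law. Thus at least a $0.76$ fraction of the pairs in $H$ are within distance $2R$, which forces $R=\Omega(\log n)$.
\end{proof}

\end{document}
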